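\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EX}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\Quot}{\mathcal{Q}}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Word Measures on Wreath Products:\\ A Short Proof}
\author{Claude}
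\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $w$ be a word in a free group and $\phi$ an irreducible character of a compact group $G$.
Shomroni estimated the $w$-expectation of the associated character of $G\wr S_n$ in terms of a generalized primitivity rank.
For trivial $\phi$ this is the theorem of Puder and Parzanchevski on fixed points of $w$-random permutations, which his proof quotes.
We give a short proof of the whole statement, this case included, from textbook facts about free groups.
The cancellations in the trivial case are obtained by multiplying out one product of geometric series.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of \cite{Sho23}, on word measures on wreath products.
We first recall the objects involved.

Let $G$ be a compact group. We view the \textbf{wreath product} $G\wr S_n$ as the group of $n\times n$ monomial matrices whose non-zero entries lie in $G$.
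A Haar-random element $A$ has its non-zero entries at the positions $(i,\sigma(i))$ for a uniform $\sigma\in S_n$. Given $\sigma$, these entries are independent Haar-random elements of $G$.

\subsection*{Word measures and the primitivity rank}

Let $F_r$ be the free group of rank $r$. All subgroups of $F_r$ in this note are finitely generated.
A \textbf{random homomorphism} $\alpha$ from $H\le F_r$ to a compact group sends a basis of $H$ to independent Haar-random elements. Its law does not depend on the basis, because Nielsen moves preserve Haar measure.
For $w\in H$ and a function $f$ on the compact group, put
\[ \EX_{w\to H}[f]\defeq \EX_\alpha[f(\alpha(w))],\qquad \EX_w[f]\defeq\EX_{w\to F_r}[f]. \]

The word $w$ is \textbf{primitive} in $H$ if it belongs to a basis of $H$, and then $\alpha(w)$ is Haar-random.
Puder \cite{Pud14} defined the \textbf{primitivity rank} $\pi(w)$ as the least rank of a subgroup containing $w$ as a non-primitive element. Let $\Crit(w)$ be the set of such subgroups of rank $\pi(w)$.
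Puder and Parzanchevski \cite[Theorem 1.8]{PP15} showed that in $S_n$,
\begin{equation}\label{eq_PP}
 \EX_w[\#\mathrm{fix}]=1+|\Crit(w)|\cdot n^{1-\pi(w)}+O\left(n^{-\pi(w)}\right).
\end{equation}
Magee and Puder \cite[Theorem 1.11]{MP21} found an analogue for $G\wr S_n$ when $G$ is finite cyclic or the circle, and Shomroni extended both results to all compact groups.

\subsection*{Statement of the Main Result}

Write $\hat G$ for the set of irreducible characters of $G$, $\triv$ for the trivial character, and $\ind[\,\cdot\,]$ for the indicator of a condition.

\begin{definition}[Witnesses and Critical Subgroups]
Let $\phi\in\hat G$ and $w\in H\le F_r$. For $\phi\ne\triv$, call $H$ a \textbf{witness} if $\EX_{w\to H}[\phi]\neq0$. For $\phi=\triv$, call $H$ a witness if $w$ is not primitive in $H$.
Let $\pi_\phi(w)$ be the least rank of a witness, or $\infty$ if there is none. Let $\Crit_\phi(w)$ be the set of witnesses of this rank, and put
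\[ \mathscr{C}_\phi(w)\defeq\sum_{H\in\Crit_\phi(w)}\EX_{w\to H}[\phi]. \]
(The sum is finite, see Lemma~\ref{lemma_crit}.)
\end{definition}

\begin{definition}[$\Ind_n\phi$, $\chi_{\phi,n}$, $\Q_G$]
For $A\in G\wr S_n$ let
\[ \Ind_n\phi(A)\defeq\sum_{i:\,A(i,i)\ne0}\phi(A(i,i)),\qquad \chi_{\phi,n}\defeq\Ind_n\phi-\ind[\phi=\triv]. \]
Let $\Q_G$ be the field generated by the numbers $\EX_u[\psi]$, where $\psi\in\hat G$ and $u$ is a word in any number of letters.
\end{definition}

For $n\ge2$ the function $\chi_{\phi,n}$ is an irreducible character of $G\wr S_n$, but we only use the formula defining it.
Let $|w|$ be the least length of $w$ over all bases of $F_r$, and read $n^{-\infty}$ as $0$.

\begin{theorem}[Main Result; {\cite[Theorem 1.9]{Sho23}}]\label{thm_main}
Fix $w\in F_r$, a compact group $G$ and $\phi\in\hat G$.
On the range $n\ge|w|$, the expectation $\EX_w[\chi_{\phi,n}]$ is given by a rational function in $\Q_G(n)$, and
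\[ \EX_w[\chi_{\phi,n}]=\mathscr{C}_\phi(w)\cdot n^{1-\pi_\phi(w)}+O\left(n^{-\pi_\phi(w)}\right). \]
Unless this rational function is zero, $\left|\EX_w[\chi_{\phi,n}]\right|=\Omega\left(n^{-|w|}\right)$.
\end{theorem}

\subsection*{Comparison with Earlier Proofs}

For $\phi\neq\triv$, the proof in \cite{Sho23} rests on an induction-convolution lemma, which is then transferred to algebraic extensions by M\"obius inversion.
For $\phi=\triv$ it quotes \eqref{eq_PP}.
This is the hard case, because terms much larger than $n^{1-\pi(w)}$ occur and have to cancel.
The only earlier proof of the cancellation known to us is that of \cite[Sections 3--7]{PP15}, whose scheme is also followed in \cite{HP23}.
It forms left, right and two-sided M\"obius derivations of the expected number of fixed points, and shows that the right one is supported on algebraic extensions. It then estimates the two-sided one through an analysis of Stirling numbers and a distance between core graphs taken from \cite{Pud14}.
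(Wilton \cite[Corollary E]{Wil18} reproved by other means the corollary that measure preserving words are primitive, but not the estimate \eqref{eq_PP}.)

Our contribution is the Expansion Lemma (Lemma~\ref{lemma_expansion}), whose proof is one paragraph and which replaces that estimate.
We write $\EX_{w\to J}[\#\mathrm{fix}]$ so that the subgroup $J$ enters only through membership tests $\ind[g\in J]$, each accompanied by a factor $1/n$.
A product of $k$ such tests asks whether $J$ contains a certain subgroup with $k$ generators.
Thus the link between powers of $1/n$ and ranks can be read off each monomial, and no coefficient has to be computed.
We need no Stirling numbers, no distance between core graphs and no theory of algebraic extensions. A single minimal-counterexample argument takes the place of the M\"obius derivations.

The remaining ingredients are known, and we include their proofs.
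Lemma~\ref{lemma_lifting} combines the count of injective lifts in \cite[Lemma 6.4]{PP15}, which goes back to \cite{Nic94,LP10}, with the weights $\EX_{w\to H}[\phi]$ of \cite{MP21,Sho23}.
Propositions~\ref{prop_rational} and~\ref{prop_nontrivial} are shortened forms of arguments in \cite{Sho23}.
The idea of varying the ambient group $J$ is from \cite{PP15}: the series $R_N$ in the proof of Proposition~\ref{prop_trivial} plays the role of the right derivation, and Step~1 of that proof is a special case of their support statement.
Recognizing a free factor by counting generators, as in Step~2, is the easy half of the criterion in \cite{Pud14}.

\subsection*{Overview of the paper}

\begin{enumerate}
\item[Sec~\ref{section_core}:] We collect the standard facts about core graphs and free factors.
\item[Sec~\ref{section_expansion}:] We compute $\EX_{w\to J}[\Ind_n\phi]$ and prove the Expansion Lemma.
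\item[Sec~\ref{section_proof}:] We deduce Theorem~\ref{thm_main} and illustrate the cancellation for a commutator.
\end{enumerate}

\section{Core Graphs and Free Factors}\label{section_core}

If $w=1$, the trivial subgroup is a witness. Then $\pi_\phi(w)=0$, $\mathscr{C}_\phi(w)=\phi(1)$ and $\EX_w[\chi_{\phi,n}]=\phi(1)n-\ind[\phi=\triv]$, so the theorem holds.
From now on $w\neq1$. Fix a basis $B$ of $F_r$ in which $w$ is a reduced word of length $\ell=|w|$, and let $\ell_b$ be the number of occurrences of $b^{\pm1}$ in it.

A directed graph with edges labeled by $B$ is \textbf{folded} if distinct edges with the same label have distinct sources and distinct targets.
A \textbf{core graph} is a finite rooted folded graph which is the union of its non-backtracking paths from the root to itself.
The Schreier graph of $H\le F_r$ has vertices $Hg$, edges $Hg\overset{b}{\to}Hgb$ and root $H$. The union of such paths in it is a core graph $\Gamma(H)$, with vertex set $V(H)$ and edge set $E(H)$.

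We quote the following textbook facts. See \cite{Sta83,KM02} for (a) and (b), and \cite[Proposition I.2.7]{LS77} for (c).

\begin{proposition}\label{prop_facts}\leavevmode
\begin{enumerate}
\item[(a)] Every core graph is isomorphic to $\Gamma(H)$ for a unique $H$, and reading labels identifies its fundamental group with $H$. In particular, the edges outside a spanning tree give a basis of $H$, and $|V(H)|-|E(H)|=1-\rk H$.
\item[(b)] A morphism of rooted labeled graphs $\Gamma(H)\to\Gamma(J)$ exists exactly when $H\le J$. It is then unique, and sends $Hg$ to $Jg$. If it is injective, $H$ is a free factor of $J$.
\item[(c)] A free group generated by $k$ elements has rank at most $k$. If the rank is $k$, these elements form a basis.
\end{enumerate}
\end{proposition}

\begin{observation}\label{obs_primitive}
If $w\in H\le J$ and $w$ is primitive in $J$, then $w$ is primitive in $H$.
\end{observation}

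\begin{proof}
Form the core graph of $H$ with respect to a basis of $J$ that contains $w$. Then $w$ labels a loop at the root, and a loop lies outside every spanning tree.
\end{proof}

\begin{definition}[$\Quot(w)$]
If $w\in H$, then $w$ is read along a non-backtracking path from the root of $\Gamma(H)$ to itself, the \textbf{$w$-path}.
Let $\Quot(w)$ be the set of $H\ni w$ for which the $w$-path covers all of $\Gamma(H)$.
\end{definition}

For $H\in\Quot(w)$ the graph $\Gamma(H)$ has at most $\ell$ vertices and at most $\ell_b$ edges labeled $b$. Hence $\Quot(w)$ is finite.

\begin{lemma}\label{lemma_crit}
If $H\in\Crit_\phi(w)$, then no proper free factor of $H$ contains $w$, and $H\in\Quot(w)$.
\end{lemma}

\begin{proof}
Let $M\ni w$ be a free factor of $H$. Every basis of $M$ extends to a basis of $H$. So $\EX_{w\to M}[\phi]=\EX_{w\to H}[\phi]$, and if $w$ is not primitive in $H$ then it is not primitive in $M$.
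Thus $M$ is a witness, and minimality of $\rk H$ gives $M=H$.
The image of the $w$-path in $\Gamma(H)$ is the core graph of some $M\in\Quot(w)$. This $M$ is a free factor of $H$ by Proposition~\ref{prop_facts}(b), so $H=M\in\Quot(w)$.
\end{proof}

When the edges of a graph carry weights in a group, the \textbf{weight of a path} is the ordered product of the weights of its edges, inverted for edges crossed backwards.

\begin{lemma}\label{lemma_weights}
Give the edges of $\Gamma(H)$ independent Haar-random weights in a compact group. Then the weights of closed paths at the root define a random homomorphism from $H$ to that group.
\end{lemma}

\begin{proof}
Condition on the weights in a spanning tree. The basis element given by an edge $e$ outside the tree is sent to the weight of $e$, multiplied on both sides by constants. These images are independent and Haar-random.
\end{proof}

\section{The Expansion Lemma}\label{section_expansion}

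For each $H\in\Quot(w)$ make the following choices once and for all.
Order $V(H)$ and order $E(H)$. For vertices, let $y\prec x$ mean that $y$ is earlier than $x$. For edges, let it mean that $y$ is earlier than $x$ and has the same label.
Write each vertex as $v=Hg_v$, and put $g_e\defeq g_v$ for an edge $e$ with source $v$.

\begin{definition}[$d_J$]
For $H\le J$ and a vertex or edge $x$ of $\Gamma(H)$, let $d_J(x)$ be the number of $y\prec x$ with the same image as $x$ in $\Gamma(J)$.
\end{definition}

An edge of $\Gamma(J)$ is determined by its label and source. So for vertices and edges alike, $y\prec x$ has the same image as $x$ exactly when $Jg_x=Jg_y$. Therefore
\begin{equation}\label{eq_d}
 d_J(x)=\sum_{y\prec x}\ind\left[g_xg_y^{-1}\in J\right].
\end{equation}

\begin{lemma}[Lifting Formula]\label{lemma_lifting}
For $w\in J\le F_r$ and $n\ge\ell$,
\begin{equation}\label{eq_lifting}
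 \EX_{w\to J}[\Ind_n\phi]=\sum_{H\in\Quot(w):\ H\le J}\EX_{w\to H}[\phi]\cdot
 \frac{\prod_{v\in V(H)}(n-d_J(v))}{\prod_{e\in E(H)}(n-d_J(e))}.
\end{equation}
\end{lemma}

\begin{proof}
All the factors $n-d_J(x)$ are positive, since $d_J(x)<\ell$.
Give each edge $e$ of $\Gamma(J)$ an independent Haar-random matrix $A_e\in G\wr S_n$, with permutation $\sigma_e$. Let $A$ be the weight of the $w$-path. By Lemma~\ref{lemma_weights}, the left side of \eqref{eq_lifting} is $\EX[\Ind_n\phi(A)]$.

Build a covering graph $X$ of $\Gamma(J)$ on the vertex set $V(J)\times\{1,\dots,n\}$. Above an edge $e$ from $u$ to $u'$, put for each $i$ an edge from $(u,i)$ to $(u',\sigma_e(i))$, with the label of $e$ and the weight $A_e(i,\sigma_e(i))\in G$.
By matrix multiplication, the non-zero entry in row $i$ of $A$ is the weight of the lift of the $w$-path that starts at $(\mathrm{root},i)$. It lies on the diagonal exactly when this lift is closed. Hence
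\[ \Ind_n\phi(A)=\sum_{\text{closed lifts }p}\phi(\text{weight of }p). \]
Since $X$ is folded, the image of a closed lift, rooted at its starting point, is a core graph.
By Proposition~\ref{prop_facts}(a,b), closed lifts therefore correspond bijectively to pairs $(H,\iota)$, where $H\in\Quot(w)$, $H\le J$, and $\iota\colon\Gamma(H)\to X$ is an injective lift of the morphism $\eta\colon\Gamma(H)\to\Gamma(J)$. The closed lift is the $\iota$-image of the $w$-path.

Fix $H$. Choosing the points $\iota(v)$ above $\eta(v)$ in order, all distinct, gives $\prod_v(n-d_J(v))$ candidates for $\iota$.
A candidate is a lift if the permutations respect the edges of $\Gamma(H)$.
If $m$ edges of $\Gamma(H)$ lie above one edge of $\Gamma(J)$, they have distinct sources and distinct targets. They thus prescribe distinct values of one permutation at $m$ distinct points, an event of probability $1/\big(n(n-1)\cdots(n-m+1)\big)$.
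By independence, each candidate is a lift with probability $\prod_e(n-d_J(e))^{-1}$.

Finally, condition on all the permutations. The edges in the image of an injective lift $\iota$ carry independent Haar-random weights in $G$. By Lemma~\ref{lemma_weights}, the expected value of $\phi$ on the weight of the corresponding closed lift is $\EX_{w\to H}[\phi]$.
\end{proof}

Now take $\phi=\triv$, so that $\Ind_n\triv=\#\mathrm{fix}$. Since $|V(H)|-|E(H)|=1-\rk H$, formula \eqref{eq_lifting} says that $\EX_{w\to J}[\#\mathrm{fix}]=n\cdot f_J(1/n)$ for $n\ge\ell$, where
\begin{equation}\label{eq_f}
 f_J(t)\defeq\sum_{H\in\Quot(w):\ H\le J}t^{\rk H}\cdot
 \frac{\prod_{v\in V(H)}(1-t\,d_J(v))}{\prod_{e\in E(H)}(1-t\,d_J(e))}.
\end{equation}
This rational function is regular at $t=0$, and we identify it with its Taylor series.

\begin{definition}[Terms]
A \textbf{term} is a tuple $\tau=(\varepsilon_\tau;H;u_1,\dots,u_k)$ with $\varepsilon_\tau=\pm1$, $H\in\Quot(w)$, $k\ge0$ and $u_i\in F_r$. Its \textbf{degree} and its \textbf{span} are
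\[ \deg\tau\defeq\rk H+k,\qquad \gen{\tau}\defeq\gen{H,u_1,\dots,u_k}. \]
\end{definition}

\begin{lemma}[The Expansion Lemma]\label{lemma_expansion}
There is a multiset $T$ of terms, independent of $J$, such that for every $J\ni w$,
\[ f_J(t)=\sum_{\tau\in T:\ \gen{\tau}\le J}\varepsilon_\tau\,t^{\deg\tau}. \]
It has finitely many terms of each degree, and only finitely many spans occur. Its terms with $k=0$ are $(+1;H)$, once for each $H\in\Quot(w)$.
\end{lemma}

\begin{proof}
In \eqref{eq_f}, replace each $(1-t\,d_J(e))^{-1}$ by $\sum_{m\ge0}(t\,d_J(e))^m$, substitute \eqref{eq_d}, and multiply out without collecting anything.
Each factor $t$ from the fraction comes with exactly one indicator, so the contribution of $H$ becomes a sum of monomials
\[ \pm\,t^{\rk H+k}\cdot\ind[H\le J]\cdot\ind[u_1\in J]\cdots\ind[u_k\in J]
 \;=\;\pm\,t^{\rk H+k}\cdot\ind\left[\gen{H,u_1,\dots,u_k}\le J\right]. \]
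Record one term for each monomial. The list of terms does not depend on $J$, and it is finite in each degree. Every $u_i$ is one of the finitely many elements $g_xg_y^{-1}$, so there are finitely many spans. The only monomial with $k=0$ comes from choosing $1$ in every factor.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{section_proof}

The theorem is the union of the next three propositions.
Write $(n)_m\defeq n(n-1)\cdots(n-m+1)$, and let $e_b(H)$ be the number of $b$-edges of $\Gamma(H)$.
The graph $\Gamma(F_r)$ has one vertex and one edge of each label, so for $J=F_r$ and $n\geq\ell$ the Lifting Formula reads
\begin{equation}\label{eq_rose}
 \EX_w[\Ind_n\phi]=\sum_{H\in\Quot(w)}\EX_{w\to H}[\phi]\cdot\frac{(n)_{|V(H)|}}{\prod_{b\in B}(n)_{e_b(H)}}.
\end{equation}

\begin{proposition}[Rationality and Lower Bound]\label{prop_rational}
For $n\ge\ell$, $\EX_w[\chi_{\phi,n}]$ is given by a function in $\Q_G(n)$, which is either zero or of absolute value $\Omega(n^{-\ell})$.
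\end{proposition}

\begin{proof}
The polynomial $D(n)\defeq\prod_b(n)_{\ell_b}$ has degree $\ell$. Every denominator in \eqref{eq_rose} divides it, as $e_b(H)\le\ell_b$.
So $\EX_w[\chi_{\phi,n}]=P(n)/D(n)$ with $P\in\Q_G[n]$. If $P\ne0$, then $|P(n)|$ is bounded away from $0$ for large $n$.
\end{proof}

\begin{proposition}[Approximation for Non-Trivial $\phi$]\label{prop_nontrivial}
If $\phi\ne\triv$, then
\[ \EX_w[\chi_{\phi,n}]=\mathscr{C}_\phi(w)\cdot n^{1-\pi_\phi(w)}+O\left(n^{-\pi_\phi(w)}\right). \]
\end{proposition}

\begin{proof}
The summand of $H$ in \eqref{eq_rose} is $\EX_{w\to H}[\phi]\cdot n^{1-\rk H}\left(1+O(n^{-1})\right)$, and it vanishes unless $H$ is a witness.
Witnesses have rank at least $\pi_\phi(w)$, and all those of rank $\pi_\phi(w)$ occur in the sum by Lemma~\ref{lemma_crit}.
\end{proof}

\begin{proposition}[Approximation for Trivial $\phi$]\label{prop_trivial}
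We have
\[ \EX_w[\chi_{\triv,n}]=|\Crit(w)|\cdot n^{1-\pi(w)}+O\left(n^{-\pi(w)}\right). \]
\end{proposition}

\begin{proof}
Group the terms of the Expansion Lemma by their span: for $w\in N\le F_r$ let
\[ R_N(t)\defeq-t\cdot\ind[N=\gen{w}]+\sum_{\tau\in T:\ \gen{\tau}=N}\varepsilon_\tau\,t^{\deg\tau}. \]
Only finitely many of these power series are non-zero, and for every $J\ni w$,
\begin{equation}\label{eq_R}
 f_J(t)-t=\sum_{N:\ w\in N\le J}R_N(t).
\end{equation}

\emph{Step 1: if $w$ is primitive in $N$, then $R_N=0$.}
Otherwise, take a counterexample $N$ that is minimal under inclusion.
By Observation~\ref{obs_primitive} and minimality, $R_M=0$ whenever $w\in M\lneq N$. So \eqref{eq_R} gives $R_N=f_N-t$.
But a random homomorphism $N\to S_n$ sends the primitive element $w$ to a uniform permutation, which has one fixed point on average.
Hence $f_N(1/n)=1/n$ for all $n\ge\ell$. As $f_N$ is rational, $f_N=t$ and $R_N=0$, a contradiction.

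\emph{Step 2: the remaining terms.}
Since $w$ is primitive in $\gen{w}$, Step 1 and \eqref{eq_R} give
\begin{equation}\label{eq_remaining}
 f_{F_r}(t)-t=\sum_{\tau\in T:\ w\text{ is not primitive in }\gen{\tau}}\varepsilon_\tau\,t^{\deg\tau}.
\end{equation}
If $\pi(w)=\infty$, the sum is empty and we are done. Otherwise, let $\tau=(\varepsilon_\tau;H;u_1,\dots,u_k)$ occur in it.
A basis of $H$ followed by $u_1,\dots,u_k$ is a list of $\deg\tau$ generators of $\gen{\tau}$, so
\[ \deg\tau\ \ge\ \rk\gen{\tau}\ \ge\ \pi(w). \]
Suppose that $\deg\tau=\pi(w)$. Then $\gen{\tau}\in\Crit(w)$, and the list is a basis of $\gen{\tau}$ by Proposition~\ref{prop_facts}(c).
So $H$ is a free factor of $\gen{\tau}$ containing $w$. Lemma~\ref{lemma_crit} forces $H=\gen{\tau}$, and therefore $k=0$.
Conversely, each $H\in\Crit(w)$ lies in $\Quot(w)$ by the same lemma. It thus supplies exactly one term with $k=0$, and this term has sign $+1$. We conclude that
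\[ f_{F_r}(t)-t=|\Crit(w)|\cdot t^{\pi(w)}+O\left(t^{\pi(w)+1}\right). \]
Put $t=1/n$ and multiply by $n$.
\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\begin{example}
Let $w=aba^{-1}b^{-1}\in F_2$. The set $\Quot(w)$ consists of $\gen{w}$, five subgroups of rank $2$, and one of rank $3$.
The graph $\Gamma(\gen{w})$ is a square, with vertex representatives $1,a,ab,b$.
Its six pairs of vertices give the elements $a,\,ab,\,aba^{-1},\,b,\,ba^{-1},\,a^{-1}$ in \eqref{eq_d}, and its two pairs of equally labeled edges give $a$ and $b$.
The signed counts of the terms of degree $2$, by span, are as follows.
\begin{center}
\begin{tabular}{||l|c|c|c|c|c||}
\hline
Origin of the term & $\gen{w,a}$ & $\gen{w,b}$ & $\gen{w,ab}$ & $\gen{w,ba^{-1}}$ & $F_2$\\
\hline\hline
$H=\gen{w}$, a pair of vertices & $-2$ & $-2$ & $-1$ & $-1$ & $0$\\
$H=\gen{w}$, a pair of edges & $1$ & $1$ & $0$ & $0$ & $0$\\
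$\rk H=2$, $k=0$ & $1$ & $1$ & $1$ & $1$ & $1$\\
\hline
Total & $0$ & $0$ & $0$ & $0$ & $1$\\
\hline
\end{tabular}
\end{center}
The four columns in which $w$ is primitive cancel, and the critical subgroup $F_2$ remains. This agrees with the exact value $\EX_w[\#\mathrm{fix}]=1+\frac1{n-1}$.
\end{example}

\appendix
\section{Glossary}

\begin{center}
\begin{tabular}{||c|l||}
\hline
Notation & Description\\
\hline\hline
$\ell,\ \ell_b$ & The length $|w|$, and the number of letters $b^{\pm1}$ in $w$\\
$\Gamma(H),\ V(H),\ E(H)$ & The core graph of $H$, its vertices and its edges\\
$\Quot(w)$ & Subgroups whose core graph is covered by the $w$-path\\
$d_J(x)$ & The number of $y\prec x$ with the same image as $x$ in $\Gamma(J)$\\
$f_J(t)$ & The rational function with $n f_J(1/n)=\EX_{w\to J}[\#\mathrm{fix}]$ for $n\ge\ell$\\
$\deg\tau,\ \gen{\tau}$ & The degree and the span of a term\\
\hline
\end{tabular}
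\end{center}

\begin{thebibliography}{Pud14}

\bibitem[HP23]{HP23}
L. Hanany and D. Puder, \emph{Word measures on symmetric groups}, Int. Math. Res. Not. IMRN (2023). arXiv:2009.00897.

\bibitem[KM02]{KM02}
I. Kapovich and A. Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra 248 (2002), 608--668.

\bibitem[LP10]{LP10}
N. Linial and D. Puder, \emph{Word maps and spectra of random graph lifts}, Random Structures Algorithms 37 (2010), 100--135.

\bibitem[LS77]{LS77}
R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[MP21]{MP21}
M. Magee and D. Puder, \emph{Surface words are determined by word measures on groups}, Israel J. Math. 241 (2021), 749--774.

\bibitem[Nic94]{Nic94}
A. Nica, \emph{On the number of cycles of given length of a free word in several random permutations}, Random Structures Algorithms 5 (1994), 703--730.

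\bibitem[PP15]{PP15}
D. Puder and O. Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. 28 (2015), 63--97.

\bibitem[Pud14]{Pud14}
D. Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. 201 (2014), 25--73.

\bibitem[Sho23]{Sho23}
Y. Shomroni, \emph{Word measures on wreath products I}, arXiv:2305.11285 (2023).

\bibitem[Sta83]{Sta83}
J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem[Wil18]{Wil18}
H. Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. 31 (2018), 893--919.

\end{thebibliography}

\end{document}
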